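\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On a converse to the entropy bound for model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
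We determine which ergodic systems arise from generic model sets with uniform pattern frequencies. Fix a cut-and-project scheme with injective star map and a positive volume for the window boundary. Then the systems that occur are precisely the extensions of the torus whose entropy lies strictly below the bound of Huck and Richard. If internal space is Euclidean of dimension at least two, the window can be taken to be a topological ball.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of regular model sets is well understood. If the window has a boundary of measure zero, then the hull carries a single invariant measure and is isomorphic to a rotation on a compact abelian group $\T$, the torus of the cut-and-project scheme \cite{sch00}. Robinson \cite{r07} proved a converse in the spirit of the Halmos--von Neumann theorem. Much less is known for windows with thick boundary, although the visible lattice points and the squarefree numbers are of this type \cite{bmp00}. Confirming a conjecture of Moody, Huck and Richard \cite{hr15} showed that the pattern entropy of a model set $\Lambda$ with window $W$ satisfies
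\begin{displaymath}
h^*(\Lambda)\le \theta(\partial W)\log 2 ,
\end{displaymath}
where $\theta$ is the suitably normalised Haar measure on internal space $H$.

Later work has shown that very different behaviour is compatible with this bound. Baake, J\"ager and Lenz \cite{bjl16} observed that Toeplitz sequences are model sets. For $H=\R$, J\"ager, Lenz and Oertel \cite{jlo19} found windows for which the bound is attained. Fuhrmann, Glasner, J\"ager and Oertel \cite{fgjo21} proved that irregular model sets are never tame. They also constructed uniquely ergodic Euclidean examples of zero entropy, which answers questions of Moody and Schlottmann in the negative. See \cite{d26} for recent constructions over discrete groups. These examples leave the underlying question open. Which dynamical systems do model sets produce, and what does the volume of the window boundary say about them?

We answer this question for uniquely ergodic hulls. Fix any cut-and-project scheme with direct space $\R^d$ or $\Z^d$ and injective star map, and fix $0<b<\theta(H)$. Consider windows that are topologically regular, aperiodic and generic, so that the model sets are repetitive. Theorem~\ref{thm:main} states that an ergodic system $\X$ is isomorphic to the uniquely ergodic hull of such a model set with $\theta(\partial W)=b$ if and only if
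\begin{displaymath}
\T \text{ is a factor of } \X \qquad\text{and}\qquad h(\X)<b\log 2 ,
\end{displaymath}
where $h(\X)$ is the Kolmogorov--Sinai entropy. Thus the torus and the entropy bound, in its strict form, are the only constraints. The equality between entropy and boundary volume that Moody had in mind survives as a variational principle,
\begin{displaymath}
h(\X)=\inf_W\,\theta(\partial W)\log 2 ,
\end{displaymath}
where $W$ runs through the windows that realise $\X$. If $H=\R^m$ with $m\ge2$, all this remains true for windows that are topological balls. For instance, an arbitrarily small deformation of one edge of the Ammann--Beenker octagon can produce any ergodic zero entropy extension of its torus.

The closest earlier results concern a single transformation. By the theorem of Jewett and Krieger \cite{j70,k72}, every ergodic transformation of entropy less than $\log k$ has a strictly ergodic model on $k$ symbols. Furstenberg and Weiss \cite{fw89} realised extensions of minimal systems as almost one-to-one extensions. Downarowicz and Lacroix \cite{dl98} gave a symbolic version which controls all invariant measures, and they characterised the ergodic transformations having a strictly ergodic Toeplitz model. So in dimension one the qualitative phenomenon is known. The sharp relation to the volume of the boundary appears to be new even for Toeplitz sequences. So do the realisation in an arbitrary scheme of any dimension and the control of the shape of the window.

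Section~\ref{sec:ms} recalls model sets and their hulls. In Section~\ref{sec:ef} we express entropy as an integral over internal space, in the spirit of the orbital approach of \cite{rw00,d01}, and we deduce the strict bound. The converse is proved in Section~\ref{sec:real}. We construct a Cantor set of measure $b$ from nested towers, store the given system on it with one bit per point, and fill the gaps of the Cantor set with samples of the stored data. Section~\ref{sec:cons} discusses consequences for entropy, spectrum and diffraction.

\section{Model sets and their hulls}\label{sec:ms}

Throughout, $G$ is $\R^d$ with Lebesgue measure or $\Z^d$ with counting measure, where $d\ge1$. Groups are written additively.

\begin{definition}[Cut-and-project scheme]
A \emph{cut-and-project scheme} $(G,H,\mathcal L)$ consists of a second countable locally compact abelian group $H$ and a discrete cocompact subgroup $\mathcal L\subset G\times H$ which projects injectively to $G$ and densely to $H$. We write $\mathcal L=\{(\ell,\ell^\star)\,|\,\ell\in L\}$ and, for $W\subset H$,
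\begin{displaymath}
\oplam(W)=\{\ell\in L\,|\,\ell^\star\in W\}.
\end{displaymath}
The Haar measure $\theta$ on $H$ is scaled so that $\mathcal L$ has density one.
\end{definition}

We always assume that the star map $\ell\mapsto\ell^\star$ is injective, and we fix a translation invariant metric on $H$.

\begin{remarks}
(i) The kernel of the star map consists of periods of every $\oplam(W)$. So our assumption holds as soon as the scheme yields one non-periodic set. Since $\oplam(U)$ is relatively dense for non-empty open $U$, the assumption implies that $H$ is not discrete. Hence $\theta$ has no atoms.

(ii) We will use the density formula \cite{m02,hr15}. If $K\subset H$ is relatively compact with $\theta(\partial K)=0$, then every $\oplam(K-u)$ has density $\theta(K)$ along every sequence of cubes whose side lengths diverge. For an arbitrary relatively compact Borel set $K$, this holds along centred cubes for almost every $u\in H$.
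\end{remarks}

\begin{definition}[Admissible window]
A non-empty compact set $W\subset H$ is \emph{admissible} if it is the closure of its interior and if $W+z=W$ only for $z=0$. It is \emph{generic} if $L^\star\cap\partial W=\varnothing$.
\end{definition}

Let $W$ be admissible. The group $G$ acts on point sets by $t\Gamma=\Gamma-t$. The \emph{hull} of $\oplam(W)$ is the closure of its orbit in the local topology. It is compact, and it is minimal if $W$ is generic \cite{sch00}. The \emph{torus} is $\T=(G\times H)/\mathcal L$. We write $[t,u]$ for the coset of $(t,-u)$, so that $[t+\ell,u]=[t,u+\ell^\star]$. The action of $G$ by translation in $t$ is free and uniquely ergodic. The following lemma is standard \cite{sch00,blm07}.

\begin{lemma}[Torus parametrisation]\label{lem:torus}
Let $W$ be admissible. For any $\Gamma\subset G$ there is at most one $[t,u]\in\T$ such that
\begin{equation}\label{eq:sand}
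\oplam(\inte W-u)-t\subset\Gamma\subset\oplam(W-u)-t .
\end{equation}
On the hull of $\oplam(W)$, this defines a continuous equivariant map to $\T$.
\end{lemma}

\begin{proof}
If \eqref{eq:sand} holds, we may choose the representative $(t,u)$ so that $-t$ is a prescribed point of $\Gamma$. Then $(\Gamma+t)^\star$ has closure $W-u$, which determines $u$. The pairs $(\Gamma,[t,u])$ satisfying \eqref{eq:sand}, with $\Gamma$ in the hull, form a closed invariant set containing $(\oplam(W),[0,0])$. By compactness, this set is the graph of a continuous map on the hull.
\end{proof}

\section{The entropy formula}\label{sec:ef}

A \emph{system} $\X$ is a measure preserving Borel action of $G$ on a standard probability space $(X,\mu)$. Its entropy $h(\X)$ is the Kolmogorov--Sinai entropy of the action of $\Z^d\subset G$. In this section and the next, $\X$ is ergodic and $\pi:X\to\T$ is a factor map, unless stated otherwise. After removing a null set, we may assume that $\pi$ is equivariant everywhere \cite[App.~B]{z84}.

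We pass from $G$ to the countable group $L$. Let $Y$ be the set of $y\in X$ with $\pi(y)=[0,u]$ for some $u\in H$. This $u$ is unique, and we call it $p(y)$. For $y\in Y$ we have $ty\in Y$ exactly when $t\in L$, and $p(\ell y)=p(y)+\ell^\star$. There is a measure $\nu$ on $Y$ such that
\begin{equation}\label{eq:camp}
\int_X\ \sum_{t:\,tx\in Y}f(t,tx)\,d\mu(x)=\int_G\int_Y f(t,y)\,d\nu(y)\,dt
\end{equation}
for all Borel $f\ge0$, since the left side is invariant under translation in $t$. It follows from \eqref{eq:camp} that $\nu$ is $L$-invariant and ergodic, and that $p$ maps $\nu$ to $\theta$. Write $\nu=\int\nu_u\,d\theta(u)$. Almost everywhere, we have $\ell\nu_u=\nu_{u+\ell^\star}$, and $t\nu_u$ is the conditional measure of $\mu$ given $\pi=[t,u]$. Null sets will be ignored where this does no harm.

\begin{definition}[Colouring]
Let $K\subset H$ be a relatively compact Borel set. A \emph{colouring over $K$} is a Borel map $\varphi$ from $Y$ to a finite set containing $0$, which vanishes outside $Y_K=p^{-1}(K)$. It is \emph{binary} if its values lie in $\{0,1\}$. We put $\rho(\varphi,\psi)=\nu\{\varphi\ne\psi\}$. We denote by $\cF_\varphi$ the $\sigma$-algebra on $Y$ generated by $p$ and the maps $y\mapsto\varphi(\ell y)$, $\ell\in L$. If $\cF_\varphi$ contains all Borel sets modulo $\nu$, then $\varphi$ is a \emph{generator}.
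\end{definition}

Given $x\in X$, a colouring attaches the colour $\varphi(tx)$ to each point $t$ of the uniformly discrete set $\{t\,|\,tx\in Y_K\}$, and this set depends only on $\pi(x)$. Let $h(\varphi)$ be the entropy of the factor of $\X$ generated by $\pi$ and this coloured point set. Let $\hat\varphi$ be the finite partition of $X$ which lists the colours in $[0,1)^d$, in lexicographic order of their positions. As $\T$ has zero entropy, the Abramov--Rokhlin formula \cite{wz92} shows that $h(\varphi)$ is the mean entropy of $\hat\varphi$ conditioned on $\pi$. The usual properties of entropy therefore give the following.
\begin{itemize}
\item[(E1)] We have $h(\varphi)\le h(\X)$, and $h(\psi)\le h(\varphi)$ if $\psi$ is $\cF_\varphi$-measurable.
\item[(E2)] If the $\cF_{\varphi_j}$ increase to the Borel $\sigma$-algebra, then $h(\varphi_j)\to h(\X)$.
\item[(E3)] For fixed $K$ and a fixed set of colours, $h$ is $\rho$-continuous.
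\end{itemize}

For $T\subset L$ and $u\in H$, let $S_u(\varphi,T)$ be the Shannon entropy of $(\varphi(\ell y))_{\ell\in T}$ under $\nu_u$. Let $s_u(\varphi,T)$ be the conditional entropy under $\nu_u$ of $\varphi(y)$, given $\varphi(\ell y)$ for all lexicographically negative $\ell\in T$. For almost every $u$ and all bounded $T$, the chain rule reads
\begin{equation}\label{eq:chain}
S_u(\varphi,T)=\sum_{\ell\in T}s_{u+\ell^\star}(\varphi,T-\ell),
\end{equation}
where only finitely many terms are non-zero.

\begin{lemma}[Entropy formula]\label{lem:ef}
Every colouring satisfies $h(\varphi)=\int_H s_u(\varphi,L)\,d\theta(u)$.
\end{lemma}

\begin{proof}
Let $V_n=G\cap[0,n)^d$. By \eqref{eq:chain} and \eqref{eq:camp}, the entropy of the colours in $V_n$ conditioned on $\pi$ equals
\begin{displaymath}
\int_{V_n}\int_H s_u\bigl(\varphi,L\cap(V_n-t)\bigr)\,d\theta(u)\,dt .
\end{displaymath}
The inner integral is bounded. By martingale convergence it tends to $\int s_u(\varphi,L)\,d\theta$ as the distance from $t$ to $G\setminus V_n$ tends to infinity. Now divide by $n^d$.
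\end{proof}

The first assertion below is the measure theoretic form of the bound in \cite{hr15}.

\begin{proposition}[Strict entropy bound]\label{prop:strict}
Let $W$ be admissible, and let $\X$ be the hull of $\oplam(W)$ with an ergodic measure. Then $h(\X)\le\theta(\partial W)\log2$. The inequality is strict if $\theta(\partial W)>0$ and the hull is uniquely ergodic.
\end{proposition}

\begin{proof}
Take $\pi$ from Lemma~\ref{lem:torus}. For $\Gamma\in Y$, let $\varphi(\Gamma)=1$ if $0\in\Gamma$ and $\varphi(\Gamma)=0$ otherwise. This is a generator. We have $s_u(\varphi,L)\le\log2$, and \eqref{eq:sand} gives $s_u(\varphi,L)=0$ for $u\notin\partial W$. So the bound follows from Lemma~\ref{lem:ef}.

Assume equality. Then $s_u(\varphi,T)=\log2$ for almost every $u\in\partial W$ and all $T$. By \eqref{eq:chain}, for almost every $u\in H$ the colours at the points of $\oplam(\partial W-u)$ are independent fair bits under $\nu_u$. Being closed, the hull contains both $\oplam(\inte W-u)$ and $\oplam(W-u)$. For almost every $u$ their densities are $\theta(\inte W)$ and $\theta(W)$. In a uniquely ergodic hull all elements have the same density, so $\theta(\partial W)=0$.
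\end{proof}

\section{Realisation of ergodic systems by model sets}\label{sec:real}

\subsection{Towers in internal space}

A \emph{cell} is a non-empty compact subset of $H$ which is the closure of its interior and has a boundary of measure zero. If $H=\R^m$, we only allow axis-parallel cubes as cells.

Every open set of finite measure can be filled, up to arbitrarily small measure, by finitely many disjoint cells of arbitrarily small diameter. For cubes this is elementary. In general, all but countably many small radii give balls with null boundary. Cover a large compact subset by finitely many such balls inside the open set. Their boundaries cut their union into finitely many disjoint open pieces, and each piece is nearly filled by the closure of a finite union of smaller such balls.

\begin{definition}[Castle]
A \emph{tower} $\tau=(B,T)$ consists of a cell $B$, its \emph{base}, and a finite set $T\subset L$ containing $0$. Its \emph{height} is $|T|$, its \emph{floors} are the sets $B+\ell^\star$ with $\ell\in T$, and its \emph{columns} are the sets $u+T^\star$ with $u\in B$. A \emph{castle} is a finite family of towers all of whose floors are pairwise disjoint. A castle $\cT'$ \emph{refines} $\cT$ if for each $(B,T)\in\cT'$ there are $\ell_i\in L$ and $(B_i,T_i)\in\cT$ such that
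\begin{equation}\label{eq:ref}
T=\bigsqcup_i(\ell_i+T_i),\qquad B+\ell_i^\star\subset\inte B_i .
\end{equation}
We call $\ell_i+T_i$ a \emph{copy} of $(B_i,T_i)$ in $(B,T)$.
\end{definition}

\begin{proposition}\label{prop:castle}
Let $U\subset H$ be open and $0<b<\theta(U)$. There are castles $\cT_1,\cT_2,\ldots$ with the following properties, where $C_n\subset U$ is the union of the floors of $\cT_n$ and $C=\bigcap_nC_n$.
\begin{itemize}
\item[(i)] The castle $\cT_{n+1}$ refines $\cT_n$, and no floor of $\cT_n$ has its interior contained in $C_{n+1}$.
\item[(ii)] In $\cT_n$, all floors have diameter at most $1/n$ and all heights are at least $n$.
\item[(iii)] We have $\theta(C)=b$, and every floor meets $C$ in a set of positive measure.
\item[(iv)] For almost every $u\in C$, the union of the columns through $u$ is $C\cap(u+L^\star)$.
\end{itemize}
\end{proposition}

\begin{remark}
Cantor sets of positive measure with a similar tower structure underlie the Denjoy--Rees technique \cite{bcl07} and the self-similar windows of \cite{fgjo21}.
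\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:castle}]
Let $F_1\subset F_2\subset\cdots$ be finite sets exhausting $L$. For $\cT_1$ take small disjoint cells in $U$ of total measure greater than $b$, as towers of height one. Suppose that $\cT_n$ is given with $\theta(C_n)>b$. Choose $0<\eps<1/n$ with $3\eps<\theta(C_n)-b$.

Remove one point from the interior of each base. Let $V$ be the union of the punctured interiors, and let $V'$ be the union of the columns through $V$. Then $V'$ is open and $\theta(V')=\theta(C_n)$. Up to a null set, the orbit relation of a countable abelian group is an increasing union of Borel equivalence relations with finite classes \cite{cfw81}. Apply this to the relation $u-u'\in L^\star$ on $V$, and extend the finite relations along columns to $V'$.Every orbit meets $V'$ in an infinite set. Hence one of these finite relations has the following property: for all $u\in V'$ outside a set of measure less than $\eps$, the class of $u$ has more than $n$ elements and contains $V'\cap(u+F_n^\star)$.

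In each class with more than $n$ elements, select a point $u\in V$ in a Borel way. The class then has the form $u+T^\star$, where $T=\bigsqcup_i(\ell_i+T_i)$ with $(B_i,T_i)\in\cT_n$ and $u+\ell_i^\star\in V\cap B_i$. Sort the selected points into countably many sets according to these data. Keep finitely many of the sets and replace each by a compact subset $K$, in such a way that the union of the classes loses measure less than $\eps$.

The compact sets $K+\ell^\star$ are pairwise disjoint, where $K$ and $\ell\in T$ both vary. So we may enlarge each $K$ to an open set $O$, preserving this disjointness and the inclusions $O+\ell_i^\star\subset V\cap B_i$, and adding total measure less than $\eps$. Fill the sets $O$ with small disjoint cells, losing total measure less than $\eps$. These cells are the bases of $\cT_{n+1}$, and $\theta(C_{n+1})>b$. If the cells are small enough, then (ii) holds and each tower has measure less than $1/n$. By discarding towers one at a time, we achieve $b<\theta(C_{n+1})\le b+1/n$.

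This gives (i), (ii) and $\theta(C)=b$. For $u\in C_{n+1}$ outside a set of measure less than $2\eps$, the column through $u$ contains $C_{n+1}\cap(u+F_n^\star)$. This proves (iv). Finally, $C$ is a union of columns of $\cT_n$ for every $n$, so all floors of a tower meet $C$ in the same measure. Deleting the towers for which this measure is zero yields (iii) and preserves the other properties.
\end{proof}

Fix such castles, and refer to the towers, floors and columns of $\cT_n$ as being of \emph{level} $n$. For $u\in C$, write the level $n$ column through $u$ as $u+T_n(u)^\star$. The level $n$ column through $y\in Y_C$ is $\{\ell y\,|\,\ell\in T_n(p(y))\}$.

\begin{lemma}\label{lem:col}
\emph{(i)} For every colouring $\varphi$ over $C$,
\begin{displaymath}
h(\varphi)=\lim_{n\to\infty}\int_C\frac{S_u(\varphi,T_n(u))}{|T_n(u)|}\,d\theta(u).
\end{displaymath}
\emph{(ii)} For $f\in L^1(Y_C,\nu)$, the average of $f$ over the level $n$ column through $y$ converges almost everywhere to $b^{-1}\int_{Y_C}f\,d\nu$.
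\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the integrand in (i) is the column average of $u\mapsto s_u(\varphi,T_n(u))$. This function decreases almost everywhere to $s_u(\varphi,L)$ by Proposition~\ref{prop:castle}~(iv). So (i) follows from Lemma~\ref{lem:ef}.

The averages in (ii) form a reverse martingale. By Proposition~\ref{prop:castle}~(iv), its limit is constant on the intersection of almost every $L$-orbit with $Y_C$. It is thus constant by ergodicity.
\end{proof}

\subsection{Uniform generators}

The next lemma is an approximate version of the relative generator theorem, compare \cite{kw02}.

\begin{lemma}\label{lem:code}
Let $D\subset C$ be a Borel set, and let $\varphi$ be a binary colouring over $C\setminus D$ with
\begin{displaymath}
h(\X)-h(\varphi)<\theta(D)\log2 .
\end{displaymath}
Let $\chi$ be any colouring over $C$, and let $\eps>0$. Then there are a binary colouring $\psi$ which agrees with $\varphi$ outside $Y_D$, and an $\cF_\psi$-measurable colouring $\chi'$ over $C$, with the same colours as $\chi$, such that $\rho(\chi,\chi')<\eps$.
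\end{lemma}

\begin{proof}
For $y\in Y_C$, consider the level $k$ column through $y$. Let $q(y)$ be the conditional probability of the values of $\chi$ on this column, given $p(y)$ and the values of $\varphi$ on it. Put $f(y)=-|T_k(p(y))|^{-1}\log q(y)$. By Lemma~\ref{lem:col}~(i), the integral of $f$ tends to $h((\chi,\varphi))-h(\varphi)$ as $k\to\infty$. In view of (E1), we may fix $k$ with $\int f\,d\nu<\theta(D)\log2$.

Consider a column of level $N>k$, and let $a$ be the number of its points in $Y_D$. Given its image under $p$ and the values of $\varphi$ on it, the product of the above conditional distributions over its level $k$ columns is a probability vector on the possible sequences of values of $\chi$. List, in a fixed order, the sequences of weight greater than $2^{-a}$. There are fewer than $2^a$ of them. If the actual sequence is on the list, let $\psi$ spell its number in binary on the $a$ points in $Y_D$. Otherwise put $\psi=0$ there.

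Since $\psi$ and $p$ determine $\varphi$, decoding gives an $\cF_\psi$-measurable colouring $\chi'$ which agrees with $\chi$ on every column whose sequence is listed. The actual sequence has weight $\exp(-\sum f)$, with the sum taken over the column. Apply Lemma~\ref{lem:col}~(ii) to $f-1_{Y_D}\log2$. For large $N$ it gives $\sum f<a\log2$ outside a set of measure less than $\eps$.
\end{proof}

Let $L$ act on $\Omega=H\times\{0,1\}^L$ by $\ell(u,\omega)=(u+\ell^\star,\omega(\cdot+\ell))$. Let $\cM$ be the set of invariant measures on $\Omega$ with marginal $\theta$ on $H$. For a binary colouring $\varphi$, let $\lambda_\varphi\in\cM$ be the image of $\nu$ under $y\mapsto(p(y),(\varphi(\ell y))_{\ell\in L})$.

A \emph{word} on a tower $\tau=(B_\tau,T_\tau)$ is an element $w\in\{0,1\}^{T_\tau}$. For $\lambda\in\cM$ put
\begin{displaymath}
\lambda(\tau,w)=\lambda\{(u,\omega)\,|\,u\in B_\tau\cap C,\ \omega|_{T_\tau}=w\}.
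\end{displaymath}
Let $v$ be a word on a tower $\sigma$ of a higher level $N$. Denote by $n_\sigma(\tau)$ the number of copies of $\tau$ in $\sigma$, and by $n_v(\tau,w)$ the number of those on which $v$ has the subword $w$. By invariance,
\begin{equation}\label{eq:sub}
\lambda(\tau,w)=\sum_{\sigma\in\cT_N}\sum_v n_v(\tau,w)\,\lambda(\sigma,v).
\end{equation}

\begin{definition}[Uniform colouring]
Let $\varphi$ be a binary colouring over $C$. A word $w$ on $\tau$ is \emph{legal} for $\varphi$ if $\lambda_\varphi(\tau,w)>0$. We call $\varphi$ \emph{uniform} if every $\lambda\in\cM$ which vanishes on all illegal words agrees with $\lambda_\varphi$ on all words.
\end{definition}

Every tower has a legal word by Proposition~\ref{prop:castle}~(iii). By \eqref{eq:sub}, the legal words of a given level are exactly the subwords of the legal words of any higher level.

\begin{proposition}\label{prop:unif}
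If $h(\X)<b\log2$, then there is a uniform binary generator over $C$.
\end{proposition}

\begin{remark}
As in the Jewett--Krieger theorem, uniformity is obtained by repainting atypical columns. The information lost in this way is stored at the next step, on a part of $C$ that has been kept blank.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Put $A_0=\varnothing$ and $A_n=C\setminus Q_n$, where $Q_1\supset Q_2\supset\cdots$ are floors. We choose them so that $h(\X)<\theta(A_1)\log2$ and $\theta(A_n)$ increases strictly to $b$. Let $D_n=A_n\setminus A_{n-1}$. For a colouring $\psi$, write $\psi^{(n)}=\psi\,1_{Y_{A_n}}$. Fix colourings $\chi_1,\chi_2,\ldots$ over $C$, each refining the previous one, which separate the points of $Y_C$. The translates of $Y_C$ cover almost all of $Y$, so $h(\chi_j)\to h(\X)$ by (E2).

\emph{Construction.} Starting from $\varphi_0=0$, we define binary colourings $\varphi_n$ over $A_n$ with
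\begin{equation}\label{eq:def}
h(\X)-h(\varphi_n)<\theta(D_{n+1})\log2 .
\end{equation}
Given $\varphi_{n-1}$, choose $j\ge n$ with $h(\X)-h(\chi_j)<\theta(D_{n+1})\log2$. Apply Lemma~\ref{lem:code} to $\varphi_{n-1}$, $D_n$ and $\chi_j$ with small $\eps$. By (E1) and (E3), we obtain a binary colouring $\psi_n$ over $A_n$ with $\psi_n^{(n-1)}=\varphi_{n-1}$, such that $\psi=\psi_n$ has the following two properties.
\begin{itemize}
\item[(a$_n$)] We have $h(\X)-h(\psi)<\theta(D_{n+1})\log2$.
\item[(b$_n$)] Some $\cF_\psi$-measurable colouring has distance less than $1/n$ from $\chi_n$.
\end{itemize}
In (b$_n$), one may use a function of $p(y)$ and finitely many $\psi(\ell y)$. Hence there is $r_n\in(0,1)$ such that both properties hold for all binary $\psi$ over $C$ with $\rho(\psi,\psi_n)<r_n$.

Next we choose levels $k_n<N_n$, starting from $N_0=1$. Let $k_n$ be at least $N_{n-1}$ and at least the level of $Q_n$. For $\tau\in\cT_{k_n}$ put $q(w|\tau)=\lambda_{\psi_n}(\tau,w)/\theta(B_\tau\cap C)$. Call a word $v$ on a tower $\sigma$ of higher level \emph{$n$-good} if its subwords of level $k_n$ are legal for $\psi_n$, and
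\begin{displaymath}
|n_v(\tau,w)-q(w|\tau)\,n_\sigma(\tau)|\le\delta_n|T_\sigma|
\end{displaymath}
for all $\tau\in\cT_{k_n}$ and all $w$.

Suppose that $\lambda\in\cM$ vanishes on all words of some level $N>k_n$ that are not $n$-good. We have $\sum_\sigma n_\sigma(\tau)\theta(B_\sigma\cap C)=\theta(B_\tau\cap C)$ and $\sum_\sigma|T_\sigma|\theta(B_\sigma\cap C)=b$. So \eqref{eq:sub} shows that $\lambda$ and $\lambda_{\psi_n}$ differ by at most $\delta_nb$ on each word of level $k_n$. Using \eqref{eq:sub} again, we fix $\delta_n>0$ so small that this implies
\begin{equation}\label{eq:close}
|\lambda(\tau,w)-\lambda_{\psi_n}(\tau,w)|\le1/n\qquad\text{for all words of level at most }k_n .
\end{equation}

If $N>k_n$ and $N\delta_n\ge1$, then every tower of level $N$ has an $n$-good word. To find one, round the numbers $q(w|\tau)n_\sigma(\tau)$ up or down while keeping their sum over $w$. By Lemma~\ref{lem:col}~(ii), the level $N$ columns on which the word of $\psi_n$ is not $n$-good have total measure tending to zero. Choose $N=N_n$ so large that this measure is less than $2^{-n}\min(r_1,\ldots,r_n)$. On each such column, replace the word by a fixed $n$-good word on the same tower. The result is $\varphi_n$. It is a colouring over $A_n$, as its words of level $k_n$ are legal for $\psi_n$. It satisfies \eqref{eq:def} since $\rho(\varphi_n,\psi_n)<r_n$.

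\emph{The limit is a generator.} We have $\rho(\varphi_n,\varphi_{n-1})\le\theta(D_n)+2^{-n}$. So $\varphi_n$ and $\psi_n$ converge to a binary colouring $\varphi$ over $C$. For $j>n$ we have $\psi_j^{(n)}=\varphi_{j-1}^{(n)}$, whence
\begin{displaymath}
\rho(\varphi^{(n)},\psi_n)\le\sum_{j\ge n}\rho(\varphi_j,\psi_j)<r_n .
\end{displaymath}
Thus $\varphi^{(n)}$, which is $\cF_\varphi$-measurable, satisfies (b$_n$). As $\chi_n$ refines $\chi_i$ for $n\ge i$, every $\chi_i$ is $\cF_\varphi$-measurable. Hence $\varphi$ is a generator.

\emph{The limit is uniform.} Fix $n$. For $j>n$, every word of level $k_j$ that is legal for $\varphi_j$ is legal for $\psi_j$. The same then holds at level $N_n\le k_j$. Now $A_n$ is the intersection of $C$ with a union of floors of level $N_n$. So every word of level $N_n$ that is legal for $\varphi_j^{(n)}$ is legal for $\psi_j^{(n)}=\varphi_{j-1}^{(n)}$. By induction it is legal for $\varphi_n$, and hence $n$-good. Letting $j\to\infty$, we see that all words of level $N_n$ that are legal for $\varphi^{(n)}$ are $n$-good.

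Let $\lambda\in\cM$ vanish on the words that are illegal for $\varphi$. Let $\lambda^{(n)}\in\cM$ be its image under the map which replaces $\omega(\ell)$ by $0$ whenever $u+\ell^\star\notin A_n$. At level $N_n$, the measure $\lambda^{(n)}$ vanishes on the words that are illegal for $\varphi^{(n)}$. So it satisfies \eqref{eq:close}. For a fixed word and large $n$, this gives
\begin{displaymath}
|\lambda(\tau,w)-\lambda_\varphi(\tau,w)|\le|T_\tau|\,\theta(C\setminus A_n)+\frac1n+|T_\tau|\,\rho(\psi_n,\varphi),
\end{displaymath}
and the right side tends to zero.
\end{proof}

\subsection{Adapted windows}

We now imitate a colouring by a window.

\begin{definition}[Adapted window]\label{def:adapt}
Let $\varphi$ be a binary colouring over $C$. An admissible window $W$ is \emph{adapted} to $\varphi$ if $C\subset\partial W$, if $\theta(\partial W\setminus C)=0$, and if there are $r,n_0\in\mathbb N$ and a meagre set $M\subset H$ with the following property. For $n\ge n_0$ and $k\le n$, every level $n$ column disjoint from $C_{n+1}\cup M$ contains at most $r$ columns of level $k$ on which $1_W$ spells an illegal word.
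\end{definition}

\begin{proposition}\label{prop:hull}
Let $W$ be adapted to a uniform binary generator $\varphi$ over $C$. Then, for all $u_0$ in a residual subset of $H$, the window $W-u_0$ is generic, and the hull of $\oplam(W-u_0)$ is uniquely ergodic and isomorphic to $\X$.
\end{proposition}

\begin{proof}
Take $u_0$ outside the meagre set $(M\cup\partial W)+L^\star$, and put $\Lambda=\oplam(W-u_0)$. Define a colouring $\bar\varphi$ by $\bar\varphi=\varphi$ on $Y_C$ and $\bar\varphi=1_W\circ p$ elsewhere. For arbitrary $t_j\in G$, consider the Radon measures
\begin{displaymath}
\lambda_j=j^{-d}\sum_{\ell\in L\cap(t_j+[0,j)^d)}\delta_{\ell(u_0,1_\Lambda)}
\end{displaymath}
on $\Omega$. By the density formula, they are vaguely precompact and every limit point $\lambda$ has marginal $\theta$. It is also invariant, since $\oplam(K)$ is uniformly discrete for compact $K$. We claim that $\lambda=\lambda_{\bar\varphi}$.

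Let $w$ be an illegal word on a tower $\tau$ of level $k$, and let $N>\max(k,n_0)$. The orbit $u_0+L^\star$ misses $C\cup M$. So each of its level $N$ columns lies in a column of some level $n\ge N$ which misses $C_{n+1}\cup M$. It therefore contains at most $r$ occurrences of $w$. The set
\begin{displaymath}
O=\{(u,\omega)\,|\,u\in\inte B_\tau\cap\inte C_N,\ \omega|_{T_\tau}=w\}
\end{displaymath}
is open, and the density formula for the bases of level $N$ yields
\begin{displaymath}
\lambda(\tau,w)\le\lambda(O)\le\limsup_{j\to\infty}\lambda_j(O)\le r\sum_{\sigma\in\cT_N}\theta(B_\sigma)\le\frac{r\,\theta(C_1)}{N}.
\end{displaymath}
Thus $\lambda$ vanishes on illegal words. By uniformity it agrees with $\lambda_\varphi$, and hence with $\lambda_{\bar\varphi}$, on all words.

On the orbit closure of $(u_0,1_\Lambda)$ we have $\omega(\ell)=1_W(u+\ell^\star)$ whenever $u+\ell^\star\notin\partial W$. So, almost everywhere for both $\lambda$ and $\lambda_{\bar\varphi}$, this identity holds whenever $u+\ell^\star\notin C$. Partition $C\times\{0,1\}^L$ according to the level $n$ floor containing $u$ and the word of $\omega$ on the column through $u$. These partitions increase with $n$, and both measures agree on their atoms. By Proposition~\ref{prop:castle}~(ii) and (iv), they separate the points of a set that has full measure for both. Hence the measures agree over $C$. By invariance they agree everywhere, which proves the claim.

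Let $F\subset L$ be finite with $0\in F$. By the claim, the points $t$ with $t+F\subset\Lambda$ have density
\begin{displaymath}
c(F)=\nu\{y\,|\,\bar\varphi(\ell y)=1\text{ for all }\ell\in F\},
\end{displaymath}
uniformly over translated cubes. So these clusters have intensity $c(F)$ under every invariant probability measure on the hull. By \eqref{eq:camp}, they have the same intensity in the stationary random set
\begin{displaymath}
\Gamma(x)=\{t\in G\,|\,tx\in Y,\ \bar\varphi(tx)=1\}.
\end{displaymath}
All sets in question have their differences in $\oplam(W-W)$. The numbers $c(F)$ therefore determine all moment measures. These determine the law, because the number of points in a given bounded region is bounded. Hence the law of $\Gamma(x)$ is the only invariant measure on the hull.

Finally, $\Gamma(x)$ satisfies \eqref{eq:sand} with $[t,u]=\pi(x)$. So it determines $\pi(x)$ by Lemma~\ref{lem:torus}, and then it determines all colours $\varphi(tx)$. As $\varphi$ is a generator, $x\mapsto\Gamma(x)$ is an isomorphism.
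\end{proof}

\begin{lemma}\label{lem:window}
Every binary colouring over $C$ has an adapted window.
\end{lemma}

\begin{proof}
We first prepare for aperiodicity. The group $P=\{z\,|\,C+z=C\}$ is compact. Choose a cell $E$ disjoint from $C$. The compact set $E+P$ misses $C$, so it misses $C_{n_0}$ for some $n_0$.

In $\inte E$, take distinct points $z_j$ converging to a further point $z_\infty$. Take cells $E_j\subset E$ containing $z_j$, and put $Z=\{z_\infty\}\cup\bigcup_jE_j$. We choose these cells so small that they are disjoint, that $\theta(E_{j+1})\le\theta(E_j)/3$, and that $\diam E_j$ is less than the distance from $E_j$ to $Z\setminus E_j$. Suppose that $Z+z=Z$. Then $E_1+z$ meets $E_1$, since $\theta(E_1)>\theta(Z\setminus E_1)$. So $z$ is within $\diam E_1$ of $0$, which forces $E_1+z=E_1$. By induction, $z$ is within $\diam E_j$ of $0$ for every $j$. Hence $z=0$.

For each tower $\tau=(B,T)$ of level $n\ge n_0$, choose a legal word $w_\tau$ and disjoint cells $B_\ell\subset\inte B\setminus C_{n+1}$ for $\ell\in T$. For $u\in B\setminus C_{n+1}$, assign to $u+\ell^\star$ the value $w_\tau(\ell)$ if $u\notin B_\ell$, and the value $1-w_\tau(\ell)$ if $u\in B_\ell$. Outside $C_{n_0}$ use the values of $1_Z$.

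Let $M$ be the union of $C$, $\partial Z$, and the boundaries of all floors and of all sets $B_\ell+\ell^\star$. Away from $C$ this union is locally finite, and $C$ is nowhere dense by Proposition~\ref{prop:castle}. So $M$ is closed and meagre, $\theta(M\setminus C)=0$, and the assigned value is locally constant on $H\setminus M$.

Let $W$ be the closure of the set of points of $H\setminus M$ with value $1$. Then $W$ is the closure of its interior, and $\partial W\subset M$. Every floor of level at least $n_0$ contains open sets of both values, so $C\subset\partial W$. The condition on columns holds with $r=1$.

The restriction of $\theta$ to $\partial W$ has support $C$, so any period of $W$ lies in $P$. It is then a period of $W\cap(E+P)=Z$, and so it vanishes.
\end{proof}

In Euclidean internal space we can do better. We thread a sphere through $C$, as in the Denjoy--Riesz theorem, and we arrange that the resulting errors in different floors hardly ever line up.

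\begin{lemma}\label{lem:ball}
Let $H=\R^m$ with $m\ge2$. Let $Q_0$ be an axis-parallel cube centred on $\Pi=\{u_m=0\}$, with $C_1\subset\inte Q_0$. Let $W_0$ be a compact convex set with $W_0\cap Q_0=Q_0\cap\{u_m\le0\}$. Then every binary colouring over $C$ has an adapted window $W=f^{-1}(W_0)$, where $f$ is a homeomorphism of $\R^m$ that is the identity outside $Q_0$.
\end{lemma}

\begin{proof}
A \emph{box} is a product of non-degenerate compact intervals. We use the following elementary fact, valid for $m\ge2$. Given two equally long finite lists of disjoint boxes in the interior of a cube, there is a diffeomorphism supported in that interior which maps the $i$-th box of the first list onto the $i$-th box of the second by a coordinatewise affine map. Indeed, one can shrink the boxes, move them one at a time along paths avoiding the others, and expand them again. Cutting off the velocity field of this motion gives the diffeomorphism.

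\emph{Enlarged floors.} Order the floors of each tower so that every copy of a lower tower consists of consecutive floors. Enlarge each floor $Q$ to a concentric cube $\hat Q$ by adding a positive margin. We impose three conditions.

First, the margins increase strictly along each tower. Second, they are so small that disjointness of floors, the inclusions in \eqref{eq:ref} and inclusion in $\inte Q_0$ survive when the bases of one level are enlarged by the largest margins of their towers.

For the third condition, let $Q=B+\ell^\star$ be a floor of a tower $(B,T)$. Call the enlarged floors of the next level inside $Q$ the \emph{children} of $\hat Q$. Take the hyperplanes spanned by the facets of $\hat Q$ and of its children, and let $\mathcal H_\ell$ consist of their translates by $-\ell^\star$. We require that no hyperplane belongs to two of the families $\mathcal H_\ell$, $\ell\in T$. If the margins are chosen successively, this excludes only finitely many values for each of them.

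\emph{Pads.} The facet hyperplanes cut the part of $\hat Q$ outside its children into finitely many boxes. Shrink each of these slightly into its interior, and call the results the \emph{pads} of $\hat Q$. A point of $\hat Q$ is \emph{exposed} in $\hat Q$ if it lies in no pad and no child. In each coordinate direction, a point can be very close to at most one hyperplane of $\bigcup_\ell\mathcal H_\ell$. So, if the shrinking is slight enough, every tower $(B,T)$ has the following property.
\begin{itemize}
\item[($*$)] For each $u\in\R^m$, there are at most $m$ elements $\ell\in T$ for which $u+\ell^\star$ is exposed in the enlargement of $B+\ell^\star$.
\end{itemize}
Choose a legal word $w_\tau$ on each tower $\tau=(B,T)$, and give the value $w_\tau(\ell)$ to the pads belonging to $B+\ell^\star$.

\emph{The homeomorphism.} We construct diffeomorphisms $f_n$, supported in $Q_0$, which map each enlarged floor of level $n$ coordinatewise affinely onto a cube of diameter at most $1/n$ centred on $\Pi$. The above fact provides $f_1$.

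Given $f_n$, apply the fact inside each cube $f_n(\hat Q)$ of level $n$. Send the images of the children to small cubes centred on $\Pi$. Send the images of the pads of value $1$ into $\{u_m<0\}$, and those of the pads of value $0$ into $\{u_m>0\}$. Composition with $f_n$ gives $f_{n+1}$.

For $N\ge n$, the maps $f_N$ and $f_n$ agree outside the enlarged floors of level $n$, and they send each of these to the same cube. Hence $(f_n)$ and $(f_n^{-1})$ converge uniformly, and $f=\lim f_n$ is a homeomorphism.

The window $W=f^{-1}(W_0)$ is admissible. Since $f(C)\subset\Pi\cap\inte Q_0$, we have $C\subset\partial W$. Since $f$ is a local diffeomorphism outside $C$, we have $\theta(\partial W\setminus C)=0$. On every pad, $1_W$ equals the value of the pad.

\emph{Columns.} Let $c$ be a column of a tower $\tau$ of level $n$, disjoint from $C_{n+1}$. If $c$ meets no enlarged floor of level $n+1$, then by ($*$) its word differs from $w_\tau$ in at most $m$ places.

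Otherwise $c$ is contained in $u+T_\sigma^\star$, where $\sigma\in\cT_{n+1}$ and $u$ lies in the largest enlargement of $B_\sigma$. As the margins increase, the points of $u+T_\sigma^\star$ that lie in enlarged floors of level $n+1$ form a final segment. Moreover, $c$ misses the enlarged floors of level $n+2$, which lie in $C_{n+1}$. Apply ($*$) to $\tau$ and to $\sigma$. Up to $2m$ places, the word of $c$ agrees with $w_\tau$ before the final segment and with $w_\sigma$ on it. At most one column of a given level $k\le n$ straddles the cut. So Definition~\ref{def:adapt} holds with $r=2m+1$, $n_0=1$ and $M=\varnothing$.
\end{proof}

\subsection{The realisation theorem}

We say that a window $W$ \emph{realises} a system $\X$ if $W$ is admissible and generic, and if the hull of $\oplam(W)$ is uniquely ergodic and measure theoretically isomorphic to $\X$. The model set is then repetitive and has uniform pattern frequencies.

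\begin{theorem}\label{thm:main}
Let $(G,H,\mathcal L)$ be a cut-and-project scheme with $G=\R^d$ or $G=\Z^d$ and with injective star map. Let $0<b<\theta(H)$. For an ergodic system $\X$, the following are equivalent.
\begin{itemize}
\item[(i)] Some window $W$ with $\theta(\partial W)=b$ realises $\X$.
\item[(ii)] The torus $\T$ is a factor of $\X$, and $h(\X)<b\log2$.
\end{itemize}
If $H=\R^m$ with $m\ge2$, then the window in \emph{(i)} can be chosen as the image of a closed ball under a homeomorphism of $\R^m$.
\end{theorem}

\begin{remarks}
(i) For another normalisation of $\theta$, the threshold is $\mathrm{dens}(\mathcal L)\,b\log2$. It plays the role of $\log k$ in Krieger's theorem.

(ii) The windows are constructed for the given lattice. The theorem does not classify hulls with several invariant measures, and it does not treat the more general direct spaces admitted in \cite{hr15}.
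\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:torus} and Proposition~\ref{prop:strict} show that (i) implies (ii).

Assume (ii). Take castles as in Proposition~\ref{prop:castle} with $U=H$, a uniform generator as in Proposition~\ref{prop:unif}, and an adapted window as in Lemma~\ref{lem:window}. Its boundary has measure $\theta(C)=b$, and a translate of it realises $\X$ by Proposition~\ref{prop:hull}.

For the last claim, let $Q_0$ be a cube of volume greater than $b$ centred at the origin, and let $W_0$ be its lower half. Take $U=\inte Q_0$ and use Lemma~\ref{lem:ball} in place of Lemma~\ref{lem:window}.
\end{proof}

\section{Entropy, spectrum and diffraction}\label{sec:cons}

\subsection{Entropy and window boundary}

\begin{corollary}
In any scheme as in Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[(i)] If $\X$ is an ergodic extension of $\T$ with $h(\X)<\theta(H)\log2$, then
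\begin{displaymath}
h(\X)=\inf\{\theta(\partial W)\log2\,|\,W\text{ realises }\X\}.
\end{displaymath}
\item[(ii)] Let $0<b<\theta(H)$. The pattern entropies, along balls, of the model sets with uniquely ergodic hull and with an admissible generic window of boundary measure $b$ fill exactly the interval $[0,b\log2)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:strict}. Pattern entropy equals the topological entropy of the hull \cite{blr07}. By the variational principle, it thus equals the entropy of the unique invariant measure. For (ii), apply the theorem to $\T$ and to its products with Bernoulli actions of $G$, which exist for every positive entropy \cite{ow87}.
\end{proof}

\subsection{Eigenvalues}

If the scheme is allowed to vary, we obtain an intrinsic characterisation. It extends Robinson's theorem \cite{r07} for $\R^d$ beyond discrete spectrum, and it is the counterpart of the characterisation of Toeplitz flows in \cite{dl98}.

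\begin{corollary}
An ergodic action of $\R^d$ is realised by a non-periodic model set, in some scheme, if and only if it has finite entropy and its eigenvalues are dense in $\R^d$. Internal space can be taken Euclidean if and only if, in addition, some finitely generated group of eigenvalues is dense.
\end{corollary}

\begin{proof}
For a non-periodic model set the star map is injective. So the action on $\T$ is free, and its eigenvalues are dense. They form a finitely generated group if $H$ is Euclidean. The entropy is finite by Proposition~\ref{prop:strict}.

Conversely, let the countable group $E$ of eigenvalues be dense. Choose a lattice $E_0\subset E$ whose dual lattice $L$ has density greater than $h(\X)/\log2$. Let $H$ be the compact dual of $E/E_0$, and put $\ell^\star(k+E_0)=e^{2\pi ik\cdot\ell}$. This defines a scheme with injective star map and $\theta(H)=\mathrm{dens}(L)$. Its torus has eigenvalue group $E$, so it is a factor of $\X$, and Theorem~\ref{thm:main} applies.

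A dense finitely generated group of eigenvalues of rank $n$ gives a factor $\R^n/\Z^n$. Here $\R^d$ acts as a subspace $G\subset\R^n$ such that $G\cap\Z^n=\{0\}$ and $G+\Z^n$ is dense. Choose a complement $H$ with $H\cap\Z^n=\{0\}$, and apply the theorem to $(G,H,\Z^n)$ with large $b$.
\end{proof}

\subsection{Diffraction}

The diffraction measure of a uniquely ergodic hull is absolutely continuous with respect to the maximal spectral type. It is pure point exactly if the dynamical spectrum is discrete, and in that case the Bragg positions generate the group of eigenvalues \cite{bl04}.

\begin{corollary}
In any scheme as in Theorem~\ref{thm:main}, and for any $0<b<\theta(H)$, each of the following occurs for a repetitive model set with uniform pattern frequencies and an admissible window of boundary measure $b$.
\begin{itemize}
\item[(i)] The continuous part of the diffraction is non-zero and absolutely continuous.
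\item[(ii)] The continuous part of the diffraction is non-zero and singular.
\item[(iii)] The diffraction is pure point, with a Bragg peak that is not an eigenvalue of $\T$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\mathbf Z$ is weakly mixing, then $\T\times\mathbf Z$ is ergodic, and its continuous spectrum consists of countably many translates of that of $\mathbf Z$. For (i), let $\mathbf Z$ be a Bernoulli action of small entropy. For (ii), let $\mathbf Z$ be the coordinatewise product of $d$ weakly mixing one-dimensional actions with singular spectrum, which has zero entropy. For (iii), realise an ergodic system with discrete spectrum whose group of eigenvalues strictly contains that of $\T$.
\end{proof}

\subsection{Two examples}

In the Ammann--Beenker scheme we have $G=H=\R^2$, and the usual window $W_0$ is a regular octagon. In suitable coordinates, Lemma~\ref{lem:ball} applies with an arbitrarily small square $Q_0$ centred at the midpoint of an edge. So every ergodic zero entropy extension of the torus is realised by a Jordan domain which, up to an arbitrarily small translation, coincides with the octagon outside $Q_0$.

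The $k$-free points of $\Z^d$, for $dk>1$, come from the internal space $H=\prod_p\Z^d/p^k\Z^d$. Their window has boundary measure $b=1/\zeta(dk)$, and they attain the entropy $b\log2$, see \cite[Sec.~5]{hr15}. In this scheme, generic windows give Toeplitz subsets of $\Z^d$. By Theorem~\ref{thm:main}, the strictly ergodic ones with admissible windows of the same boundary measure realise exactly the ergodic extensions of the odometer $H$ whose entropy is less than $\log2/\zeta(dk)$.

\begin{thebibliography}{99}

\bibitem{bjl16} M.~Baake, T.~J\"ager and D.~Lenz, Toeplitz flows and model sets, \emph{Bull. Lond. Math. Soc.} \textbf{48} (2016).

\bibitem{bl04} M.~Baake and D.~Lenz, Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra, \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004).

\bibitem{blm07} M.~Baake, D.~Lenz and R.~V.~Moody, Characterization of model sets by dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007).

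\bibitem{blr07} M.~Baake, D.~Lenz and C.~Richard, Pure point diffraction implies zero entropy for Delone sets with uniform cluster frequencies, \emph{Lett. Math. Phys.} \textbf{82} (2007).

\bibitem{bmp00} M.~Baake, R.~V.~Moody and P.~A.~B.~Pleasants, Diffraction from visible lattice points and $k$th power free integers, \emph{Discrete Math.} \textbf{221} (2000).

\bibitem{bcl07} F.~B\'eguin, S.~Crovisier and F.~Le Roux, Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{40} (2007).

\bibitem{cfw81} A.~Connes, J.~Feldman and B.~Weiss, An amenable equivalence relation is generated by a single transformation, \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981).

\bibitem{d01} A.~I.~Danilenko, Entropy theory from the orbital point of view, \emph{Monatsh. Math.} \textbf{134} (2001).

\bibitem{dl98} T.~Downarowicz and Y.~Lacroix, Almost 1-1 extensions of Furstenberg--Weiss type and applications to Toeplitz flows, \emph{Studia Math.} \textbf{130} (1998).

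\bibitem{d26} J.~Drewlo, Amorphic complexity and entropy for symbolic model sets, preprint (2026), arXiv:2604.15818.

\bibitem{fgjo21} G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel, Irregular model sets and tame dynamics, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), arXiv:1811.06283.

\bibitem{fw89} H.~Furstenberg and B.~Weiss, On almost 1-1 extensions, \emph{Israel J. Math.} \textbf{65} (1989).

\bibitem{hr15} C.~Huck and C.~Richard, On pattern entropy of weak model sets, \emph{Discrete Comput. Geom.} \textbf{54} (2015), arXiv:1412.6307.

\bibitem{jlo19} T.~J\"ager, D.~Lenz and C.~Oertel, Model sets with positive entropy in Euclidean cut and project schemes, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{52} (2019), arXiv:1605.01167.

\bibitem{j70} R.~I.~Jewett, The prevalence of uniquely ergodic systems, \emph{J. Math. Mech.} \textbf{19} (1970).

\bibitem{kw02} Y.~Kifer and B.~Weiss, Generating partitions for random transformations, \emph{Ergodic Theory Dynam. Systems} \textbf{22} (2002).

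\bibitem{k72} W.~Krieger, On unique ergodicity, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Univ. California Press (1972).

\bibitem{m02} R.~V.~Moody, Uniform distribution in model sets, \emph{Canad. Math. Bull.} \textbf{45} (2002).

\bibitem{ow87} D.~S.~Ornstein and B.~Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} \textbf{48} (1987).

\bibitem{r07} E.~A.~Robinson, Jr., A Halmos--von Neumann theorem for model sets, and almost automorphic dynamical systems, in \emph{Dynamics, Ergodic Theory, and Geometry}, MSRI Publ. \textbf{54}, Cambridge Univ. Press (2007).

\bibitem{rw00} D.~J.~Rudolph and B.~Weiss, Entropy and mixing for amenable group actions, \emph{Ann. of Math.} \textbf{151} (2000).

\bibitem{sch00} M.~Schlottmann, Generalized model sets and dynamical systems, in \emph{Directions in Mathematical Quasicrystals}, CRM Monogr. Ser. \textbf{13}, Amer. Math. Soc. (2000).

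\bibitem{wz92} T.~Ward and Q.~Zhang, The Abramov--Rokhlin entropy addition formula for amenable group actions, \emph{Monatsh. Math.} \textbf{114} (1992).

\bibitem{z84} R.~J.~Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser (1984).

\end{thebibliography}

\end{document}
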